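# Exact Segmentation with Log-Linear Models in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tatti proved a pruning theorem for splitting a sequence of length $n$ into $K$ segments under a log-linear model. His algorithm, like later exact pruning methods, has a worst-case bound quadratic in $n$. We prove a stronger pruning theorem and use it to find an exact optimum in $O(Kn\log^2 n)$ time, for every input and every one-dimensional log-linear model. The algorithm is randomized, always correct, and needs no root finding. For least squares we obtain the same bound deterministically. The restriction to one dimension is necessary: an algorithm for all two-dimensional models needs $\Omega(n^2)$ model evaluations, already for $K=7$. For least squares, however, we obtain subquadratic time in every fixed dimension.

## 1. Introduction

### 1.1 The problem

A log-linear model has densities $q(x)\exp(\theta\cdot x-A(\theta))$. As in [20], we take the data $x_1,\dots,x_n\in\mathbb R^d$ to be the sufficient statistics. Put $S_i=x_1+\dots+x_i$, and define
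$$\mu(j,i)=\frac{S_i-S_j}{i-j},\qquad \varphi(\mu)=\sup_\theta\,(\theta\cdot\mu-A(\theta)).$$
The segment $(j,i]=\{j+1,\dots,i\}$ has score
$$\operatorname{sc}(j,i)=(i-j)\,\varphi(\mu(j,i)).$$
We assume that all scores are finite. We also assume that the model is nondegenerate: the interior $\Theta$ of $\{A<\infty\}$ is nonempty, and $A$ is strictly convex on it.

The **$K$-segmentation problem** asks for a partition into $K\le n$ segments with maximum total score. In the **penalized problem**, the number of segments is free and each costs $\lambda$. The Gaussian model $A(\theta)=\|\theta\|^2/2$ gives **least squares**. For least squares with $d=1$, the two problems are the V-optimal histogram problem and the Potts problem.

### 1.2 Previous results

Dynamic programming solves the two problems in $O(Kn^2)$ time [2, 8] and $O(n^2)$ time [7].

Tatti [20, Theorem 1] showed that a breakpoint can be discarded when certain differences of means on its two sides form a "cover". For $d=1$ this gives time $O(KLn)$, where $L$ is the largest number of surviving candidates. He notes that nothing is pruned on a strictly monotone sequence, and he leaves algorithms for $d>1$ open.

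The other relevant results are as follows.

- **Functional pruning** [15, 9, 12] maintains an envelope of functions of $\theta$. Rigaill [15] proved a worst-case bound of $O(Kn^2)$.
- **PELT** [11] takes linear expected time under distributional assumptions in which changes are frequent. It is quadratic in the worst case. More recent pruning rules include [14, 16].
- **Monotone data** admit near-linear exact least-squares algorithms; see [6].
- **Approximate solutions** can be found quickly [5, 21]. For the Potts problem, Miller, Peng, Schwartz and Tsourakakis [13] achieve additive error $\varepsilon$ in time $\tilde O(n^{4/3+\delta}\log(U/\varepsilon))$, where $U$ bounds the magnitude of the input.

To our knowledge, the best worst-case bounds for exact segmentation of arbitrary real data have remained $O(Kn^2)$ and $O(n^2)$, even for univariate least squares.

### 1.3 Model of computation

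We count exact arithmetic operations and comparisons on reals at unit cost, as in the classical bounds. Randomized algorithms may draw uniform integers from finite ranges. The statistical model is accessed through two unit-cost calls:

- $\mathrm{Norm}(\theta)$ returns $A(\theta)$, possibly $+\infty$.
- $\mathrm{Fit}(\mu)$ returns $\varphi(\mu)$ and the maximum-likelihood parameter $\hat\theta(\mu)$.

For $d=1$ we write $\Theta=(\alpha,\beta)$, with $\alpha$ and $\beta$ known. Here $\hat\theta(\mu)\in[\alpha,\beta]$ is the point such that $\theta\mu-A(\theta)$ strictly increases on $(\alpha,\hat\theta)$ and strictly decreases on $(\hat\theta,\beta)$. It may be infinite, as for an all-zero Bernoulli segment. Since $A$ is convex and lower semicontinuous, its value at a finite endpoint is its limit there. Suprema may therefore be taken over $\Theta$.

Both calls have closed forms for the Gaussian, Bernoulli, binomial, Poisson and fixed-shape Gamma models.

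### 1.4 New results

**Theorem 1.** For every one-dimensional log-linear model and every input, an always-correct randomized algorithm finds an optimal $K$-segmentation in $O(Kn\log^2n)$ time and $O(Kn+n\log n)$ space. The time bound holds in expectation, and with probability at least $1-n^{-c}$ for any fixed $c$. The penalized problem takes $O(n\log^3n)$ expected time.

**Theorem 2.** For univariate least squares, the two problems can be solved deterministically in $O(Kn\log^2n)$ and $O(n\log^2n)$ time, respectively.

**Theorem 3.** Suppose that an algorithm accesses the model only through Norm and Fit, and solves 7-segmentation for every two-dimensional log-linear model with probability at least $2/3$. For every multiple $n\ge64$ of 32, there is an input of length $n$ on which it makes at least $\frac12(n/32-1)^2-7$ calls in expectation.

**Theorem 4.** Fix $d\ge2$ and $\varepsilon>0$, and put $e_d=2-2/\lfloor(d+5)/2\rfloor$. For least squares in $\mathbb R^d$, the two problems can be solved exactly in expected time $O(Kn^{e_d+\varepsilon})$ and $O(n^{e_d+\varepsilon})$. In particular, $e_2=4/3$.

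The main tool is Theorem 6, which prunes candidates for a whole block of segment endpoints at once. It subsumes Tatti's test (Proposition 7). Combined with random sampling, it leaves $O(\log n)$ candidates per endpoint in expectation on every input.

The functions of $\theta$ that we use, and the bound on the size of their envelope, come from functional pruning [15]. The sampling follows Clarkson and Shor [4] and Karger, Klein and Tarjan [10].

### 1.5 The layer problem

Splitting a segment never lowers the score, so it suffices to optimize over at most $K$ segments. Let $F_k(i)$ be the best score of $(0,i]$ with at most $k$ segments. Then $F_k(0)=0$, $F_1(i)=\operatorname{sc}(0,i)$, and
$$F_k(i)=\max_{0\le j<i}\{F_{k-1}(j)+\operatorname{sc}(j,i)\}.$$
Each step $k$ is an instance of the following problem.

**Layer problem.** We are given candidates $J\subseteq\{0,\dots,n-1\}$ with $0\in J$, and real weights $w_j$. Put $M(j,i)=w_j+\operatorname{sc}(j,i)$. For every $i=1,\dots,n$, find $\max\{M(j,i):j\in J,\ j<i\}$ and a maximizer.

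## 2. Envelopes without root finding

In Sections 2–5, $d=1$. A **curve of index $j$** is a function on $\Theta$ of the form
$$\theta\mapsto c+jA(\theta)-\theta S_j .$$
Curves of equal index differ by a constant. For $j<i$, a curve of index $j$ minus a curve of index $i$ is a positive multiple of a strictly concave function
$$D(\theta)=c+\mu\theta-A(\theta),\qquad \mu=\mu(j,i). \tag{1}$$
Hence two distinct curves agree in at most two points.

A **chain** is a continuous function on $\Theta$ made of finitely many arcs of curves. Its **pieces** are the maximal nondegenerate intervals on which it equals one curve, and that curve **labels** the piece. We store a chain as the ordered list of its pieces. Each boundary between pieces is a zero of a function (1). We store it symbolically, by $c$, $\mu$ and the side of $\hat\theta(\mu)$ on which it lies.

**Lemma 5.**

(a) The maximum or minimum of $m$ curves has at most $2m-1$ pieces.

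(b) The maximum or minimum of two chains with $p$ and $p'$ pieces has at most $3(p+p')$ pieces. It can be computed in $O(p+p')$ time.

*Proof.* (a) Adjacent labels differ. A subsequence $f,g,f,g$ of labels would force three zeros of $f-g$. So the labels form a Davenport–Schinzel sequence of order 2, which has length at most $2m-1$ [18].

(b) We first show that four operations take constant time.

*1. Listing the zeros and signs of $D$.* We know $\sup D=c+\varphi(\mu)$. If this is negative, there are no zeros. If it is zero, the only possible zero is $\hat\theta=\hat\theta(\mu)$, which is one exactly when $\hat\theta\in\Theta$.

Suppose it is positive. There is a zero left of $\hat\theta$ exactly when $\hat\theta>\alpha$ and $\lim_{\theta\downarrow\alpha}D(\theta)<0$. If $\alpha$ is finite, this limit is $c+\mu\alpha-A(\alpha)$. If $\hat\theta>\alpha=-\infty$, the limit is $-\infty$ by concavity. The right side is symmetric. The function $D$ is positive exactly between its left zero (or $\alpha$, if there is none) and its right zero (or $\beta$).

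*2. Comparing a zero $\rho$ of $D$ with a given $z\in[-\infty,\infty]$.* By symmetry, suppose $\rho\le\hat\theta$. If $z\le\alpha$, then $z<\rho$. If $z\ge\beta$ or $z>\hat\theta$, then $z>\rho$. Otherwise $z-\rho$ has the sign of $D(z)$, which takes one call to Norm.

*3. Finding the sign of another function $D'(\theta)=c'+\mu'\theta-A(\theta)$ at $\rho$.* The term $A$ cancels:
$$D'(\rho)=D'(\rho)-D(\rho)=(c'-c)+(\mu'-\mu)\rho .$$
If $\mu'=\mu$, the sign is immediate. Otherwise compare $\rho$ with $(c-c')/(\mu'-\mu)$ by operation 2.

*4. Comparing $\rho$ with a zero $\rho'$ of $D'$.* Apply the rule of operation 2 to $\rho'$, with $z=\rho$. It needs the order of $\rho$ and $\hat\theta(\mu')$, and the sign of $D'(\rho)$. Operations 2 and 3 supply these.

Now merge the boundary lists of the two chains. On each of the fewer than $p+p'$ resulting intervals, two curves compete. If their indices agree, compare their constants. Otherwise operations 1 and 4 split the interval into at most three parts and identify the larger curve on each. Finally, join adjacent parts with the same label. ∎

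## 3. The block pruning theorem

Fix a layer problem and real **thresholds** $u_1,\dots,u_n$. Define the curves
$$f_j(\theta)=w_j+jA(\theta)-\theta S_j,\qquad g_i(\theta)=u_i+iA(\theta)-\theta S_i .$$
For $j<i$, the definition of the score gives
$$\sup_\Theta\,(f_j-g_i)=M(j,i)-u_i. \tag{2}$$

Say that $j\in J$ **conflicts** with $i$ if $j<i$ and $M(j,i)>u_i$. Let $\kappa_i$ be the number of candidates that conflict with $i$.

A **block** is a nonempty interval $B\subseteq\{1,\dots,n\}$ of integers. Put $\kappa_B=\sum_{i\in B}\kappa_i$ and $J_B=\{j\in J:j<\min B\}$, and define
$$E_B=\max_{j\in J_B}f_j,\qquad L_B=\min_{i\in B}g_i,\qquad U_B=\max_{j\in J\cap B}f_j,\qquad H_B=\max(E_B,L_B).$$
If $J\cap B$ is empty, $U_B$ is omitted from all formulas. The **survivors** $C_B$ are the candidates $j\in J_B$ for which $f_j$ labels a piece of $H_B$.

**Theorem 6 (block pruning).** For every block $B$:

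(a) If $i\in B$ and $\max_{j\in J_B}M(j,i)>u_i$, then this maximum is attained by a survivor.

(b) There are at most $\kappa_B$ survivors, and $H_B$ has at most $6(|B|+\kappa_B)$ pieces.

(c) If $B$ is split into a left block $B'$ and a right block $B''$, then
$$H_{B'}=\max(H_B,L_{B'}),\qquad H_{B''}=\max(H_B,U_{B'},L_{B''}).$$

*Proof.* (a) By (2),
$$\sup(E_B-g_i)=\max_{j\in J_B}M(j,i)-u_i>0.$$
Take any $\theta$ with $E_B(\theta)>g_i(\theta)$. Then $E_B>L_B$ near $\theta$, so $H_B=E_B$ near $\theta$. Hence $E_B(\theta)=f_j(\theta)$ for some $j\in C_B$. Taking the supremum over these $\theta$ gives
$$\sup(E_B-g_i)\le\max_{j\in C_B}\sup(f_j-g_i)=\max_{j\in C_B}M(j,i)-u_i .$$

(b) If $j\in J_B$ conflicts with no $i\in B$, then (2) gives $f_j\le L_B$ everywhere. Removing all such $f_j$ leaves $H_B$ unchanged. Thus $H_B$ is the maximum of $L_B$ and at most $\kappa_B$ curves $f_j$. Only these can be survivors, and Lemma 5 bounds the number of pieces.

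(c) We have $E_{B'}=E_B$ and $E_{B''}=\max(E_B,U_{B'})$. Also $L_B\le L_{B'}$ and $L_B\le L_{B''}$, so the term $L_B$ inside $H_B$ has no effect on either right-hand side. ∎

We next compare this with Tatti's test. A set $V$ is a *cover* if for every $y$ some $v\in V$ has $y\cdot v\ge0$.

**Proposition 7.** Let $w=F_{k-1}$ and $J=\{0,\dots,n-1\}$. Let $(e,j]$ be the last segment of a segmentation attaining $w_j$, and let $j<t<n$. Suppose that Tatti's test discards $j$ at time $t$, that is,
$$\{\mu(l,j)-\mu(j,r): e\le l<j<r\le t\}$$
is a cover. Then $j\notin C_B$ for every block with $\min B>t$, whatever the thresholds are.

*Proof.* Fix $\theta\in\Theta$ and $\varepsilon>0$. Choose a parameter $\eta\in\Theta$ that attains $\operatorname{sc}(e,j)$ to within $\varepsilon$. Move the end of this segment from $j$ to any $m\in[e,t]$, keeping $\eta$ and deleting the segment if $m=e$. This shows that
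$$w_m\ge w_j-\varepsilon+\eta(S_m-S_j)-(m-j)A(\eta).$$
Put $y=\eta-\theta$ and $\delta=A(\eta)-A(\theta)$. For $e\le l<j<r\le t$ we obtain
$$f_l(\theta)-f_j(\theta)\ge(j-l)\bigl(\delta-y\mu(l,j)\bigr)-\varepsilon,$$
$$f_r(\theta)-f_j(\theta)\ge(r-j)\bigl(y\mu(j,r)-\delta\bigr)-\varepsilon .$$
The cover property gives $l,r$ with $y\mu(j,r)\ge y\mu(l,j)$. For these, one of the two right-hand sides is at least $-\varepsilon$.

Letting $\varepsilon\to0$ gives $f_j\le\max\{f_m:e\le m\le t,\ m\ne j\}$ everywhere. Distinct curves agree in at most two points, so $f_j$ cannot equal $H_B$ on an interval. ∎

## 4. Proof of Theorem 1

### 4.1 Improving a feasible solution

**Lemma 8.** Suppose each threshold is $u_i=M(j_i,i)$ for a known $j_i\in J$ with $j_i<i$. Then the layer problem can be solved deterministically in $O((n+\sum_i\kappa_i)\log n)$ time and $O(n\log n)$ space.

*Proof.* Use a balanced binary tree of blocks with root $\{1,\dots,n\}$ and singleton leaves.

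1. Compute every $L_B$ and $U_B$ from the leaves up, by merging.
2. At the root, compute $H_B=\max(f_0,L_B)$.
3. Traverse the tree depth first, computing each $H_B$ by Theorem 6(c).
4. At the leaf $\{i\}$, return the best candidate in $C_{\{i\}}\cup\{j_i\}$.

If $j_i$ is not optimal, Theorem 6(a) shows that a survivor is. So the output is correct.

By Lemma 5 and Theorem 6(b), the work at a node $B$ is $O(|B|+\kappa_B)$. This sums to $O(n+\sum_i\kappa_i)$ on each of the $O(\log n)$ levels.

The chains $L_B$ and $U_B$ have total size $O(n\log n)$. Every $H_B$ has $O(n)$ pieces by Lemma 5, and only $O(\log n)$ of them are stored at a time. ∎

### 4.2 Choosing the thresholds

Set $J_0=J$. While $m=|J_\ell\setminus\{0\}|$ exceeds 1, let $J_{\ell+1}$ consist of $0$ and a uniformly random subset of $J_\ell\setminus\{0\}$ of size $\lceil m/2\rceil$. This stops at a set $J_R$ with $R\le\lceil\log_2n\rceil$ and $|J_R|\le2$.

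Solve the layer problem for $J_R$ directly. Then, for $\ell=R-1,\dots,0$, solve it for $J_\ell$ by Lemma 8, using the optima for $J_{\ell+1}$ as thresholds. The result is exact for every outcome of the sampling.

Let $\kappa_i^\ell$ be the number of conflicts at $i$ in round $\ell$. Condition on $J_0,\dots,J_\ell$, and order the candidates $j<i$ of $J_\ell$ by decreasing $M(j,i)$, breaking ties by index. If $\kappa_i^\ell\ge r$, then none of the first $r$ candidates lies in $J_{\ell+1}$. Any $r$ specified candidates are all omitted with probability at most $2^{-r}$. Hence
$$\Pr[\kappa_i^\ell\ge r\mid J_0,\dots,J_\ell]\le2^{-r}. \tag{3}$$
In particular $\mathbb E\,\kappa_i^\ell\le1$. Each round therefore takes $O(n\log n)$ expected time, and the layer takes $O(n\log^2n)$. By Theorem 6(b), each endpoint has at most $R$ survivors in expectation over all rounds.

For the tail bound, (3) gives
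$$\mathbb E\bigl[(3/2)^{\kappa_i^\ell}\mid J_0,\dots,J_\ell\bigr]\le1+\tfrac13\sum_{r\ge1}(3/4)^r=2 .$$
Since $\kappa_i^\ell$ is determined by $J_\ell$ and $J_{\ell+1}$, iterated conditioning and Markov's inequality give
$$\Pr\Bigl[\sum_\ell\kappa_i^\ell\ge s\Bigr]\le2^R(2/3)^s .$$
Take $s$ to be a sufficiently large multiple of $\log n$, and apply a union bound over the $n$ endpoints and $K\le n$ layers. Storing the maximizers for backtracking takes $O(Kn)$ space. This proves the claims for $K$-segmentation.

### 4.3 The penalized problem

Here the recurrence is
$$G(0)=0,\qquad G(i)=\max_{j<i}\{G(j)-\lambda+\operatorname{sc}(j,i)\}. \tag{4}$$
Keep a tentative maximum for each index, and process a range of indices recursively:

1. Process the left half, which makes its values final.
2. Solve one layer problem on the range, with the left half as candidates and weights $G(j)-\lambda$. Use it to update the right half.
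3. Process the right half.

Every pair $j<i$ is accounted for at the node that separates it, after $G(j)$ is final. The expected time satisfies $T(n)=2T(n/2)+O(n\log^2n)$, so $T(n)=O(n\log^3n)$. ∎

## 5. Proof of Theorem 2

Let $A(\theta)=\theta^2/2$. We build a query structure by a deletion process similar to Skyum's construction of farthest-point Voronoi diagrams [19].

**Lemma 9.** Any set $J$ of $m$ weighted candidates can be preprocessed deterministically in $O(m\log 2m)$ time so that, for any $i>\max J$, a maximizer of $M(j,i)$ over $J$ can be found in $O(\log 2m)$ time.

*Proof.* Compute $U=\max_{j\in J}f_j$ by divide and conquer, using Lemma 5. Let $X_1,\dots,X_p$ be its closed pieces from left to right, where $p<2m$. For real $t>t_0=\max J$ and real $s$, put
$$h_a(t,s)=\max_{\theta\in X_a}\bigl(U(\theta)+s\theta-t\theta^2/2\bigr).$$
The objective is a strictly concave quadratic on $X_a$, so the maximum is attained. The function $h_a$ is finite and convex, hence continuous.

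We have $\max_ah_a(i,S_i)=\max_jM(j,i)$, and the label of a maximizing piece is a maximizing candidate. So it suffices to maximize $h_a(t,s)$ over $a$.

For $a<b$ and $s<s'$,
$$h_b(t,s')-h_b(t,s)\ge(s'-s)\min X_b\ge(s'-s)\max X_a\ge h_a(t,s')-h_a(t,s).$$
Thus $h_b-h_a$ is nondecreasing in $s$.

Call a triple $a<b<c$ **visible at $t$** if some $s_0$ satisfies
$$h_b(t,s_0)>\max(h_a(t,s_0),h_c(t,s_0)).$$

*Claim 1. The times at which a triple is visible form an interval $(\tau,\infty)$, where $\tau\in[t_0,\infty]$.*

The set of such times is open by continuity. Suppose $s_0$ is a witness at $t$, and let $\theta_b$ attain $h_b(t,s_0)$. For $t'>t$, replace $(t,s_0)$ by $(t',s_0+(t'-t)\theta_b)$. This adds $(t'-t)(\theta_b\theta-\theta^2/2)$ to the objective, and the added term is largest at $\theta=\theta_b$. So $h_b$ gains at least as much as $h_a$ and $h_c$, and the triple is visible at $t'$.

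*Claim 2. If $a<b<c$ is visible at $t$ and $h_a(t,s)\ge h_b(t,s)$, then $h_b(t,s)>h_c(t,s)$.*

Let $s_0$ be a witness. Monotonicity of $h_b-h_a$ forces $s<s_0$. Monotonicity of $h_c-h_b$ then gives the claim.

Each $h_a$ is defined by at most three quadratics: its own label and the two neighboring labels in $U$. Comparing two values $h_a$, two times $\tau$, or a time $\tau$ with a given $t$ is therefore a fixed first-order formula over the reals in $O(1)$ known numbers. By the Tarski–Seidenberg theorem, each such comparison reduces to $O(1)$ sign tests of fixed polynomials.

*Preprocessing.* Start with the list $1,\dots,p$. Repeatedly choose a consecutive triple with the largest $\tau$ and delete its middle element, until no triple remains. A deletion changes $O(1)$ triples, so with a priority queue this takes $O(m\log 2m)$ time.

Record the chosen times $\tau_1,\tau_2,\dots$ and their prefix minima. Store all versions of the list in a persistent balanced search tree [17], with each element recording its successor. This costs $O(\log 2m)$ per deletion.

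*Query.* Given $(t,s)$, use binary search on the prefix minima to find the first $r$ with $\tau_r<t$. Take the list just before deletion $r$, or the final list if there is no such $r$.

Every earlier deletion removed the middle of a triple that is not visible at $t$, so it preserved $\max_ah_a(t,s)$. Every consecutive triple of the chosen list has $\tau<t$, so it is visible at $t$.

By Claim 2, once the inequality $h_a(t,s)\ge h_{\mathrm{next}(a)}(t,s)$ holds along this list, it continues to hold. The first element satisfying it is a maximizer; if there is none, the last element is. One descent of the search tree finds this element. ∎

To prove Theorem 2 we use the logarithmic method of Bentley and Saxe [3]. Process $i=1,\dots,n$ in order. Build the structure of Lemma 9 for each dyadic interval of candidates as soon as its weights are known. These constructions take $O(n\log^2n)$ time in total.

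The set $\{0,\dots,i-1\}$ is a union of $O(\log n)$ completed dyadic intervals, so each endpoint takes $O(\log^2n)$ query time. The weight $w_i$ is not needed until endpoint $i$ has been answered. The method therefore solves a layer problem, and also recurrence (4), in $O(n\log^2n)$ time. ∎

## 6. Proof of Theorem 3

We construct a Gaussian instance with quadratically many optimal segmentations. We then show that a small change of the model can break the tie without affecting any prescribed finite set of other evaluations.

**Lemma 10.** Let $n\ge64$ be a multiple of 32, and put $N=(n/32-1)^2$. There is a sequence of $n$ points in $\mathbb R^2$ for which at least $N$ distinct nonzero vectors occur as segment means in optimal least-squares 7-segmentations.

*Proof.* Put $m=n/2$. We specify partial sums $S_t$ indexed by $t=-m,\dots,m$, and the data are their consecutive differences. We double all scores, so that $(s,t]$ scores $\|S_t-S_s\|^2/(t-s)$.

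Define a base path by $Y_t=(\sqrt{-t},0)$ for $t\le0$ and $Y_t=(0,\sqrt t)$ for $t\ge0$. Its scores $\sigma(s,t)=\|Y_t-Y_s\|^2/(t-s)$ satisfy
$$\sigma(s,t)=1\quad(s<0<t),\qquad \sigma(s,t)=\frac{\sqrt{|s|}-\sqrt{|t|}}{\sqrt{|s|}+\sqrt{|t|}}\quad(s<t<0), \tag{5}$$
and $\sigma(s,t)=\sigma(-t,-s)$.

Call $p$ a **peak** if it is a multiple of 16 with $0<|p|<m$. Put $o_p=\sigma(-m,p-1)$ for $p<0$, and $o_p=\sigma(p+1,m)$ for $p>0$. Set $S_t=Y_t$ when $t$ is not a peak. At a peak set
$$S_p=\tfrac12(Y_{p-1}+Y_{p+1})+(h_p,0).$$
The two singleton segments that meet at $p$ have total score
$$\gamma_p=2h_p^2+\tfrac12\|Y_{p+1}-Y_{p-1}\|^2 .$$
For a large parameter $h$, choose $h_p>0$ so that $\gamma_p+o_p=2h^2$. With $n$ fixed, $h_p=h+O(1/h)$.

*The leading term.* A segment $(s,t]$ with exactly one of $s,t$ a peak scores $h^2/(t-s)+O(h)$. Every other segment scores $O(1)$. Call a segment of the first kind *short* if its length is at most 7. In a 7-segmentation, the segments that are not short contribute at most $7/8$ to the coefficient of $h^2$.

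Suppose that $r$ of the six breakpoints are peaks. The non-peak end of a short segment is not $\pm m$, and it lies within distance 7 of only one peak. So there are at most $\min(2r,6-r)\le4$ short segments.

With at most three short segments, the coefficient of $h^2$ is less than 4. With four, we have $r=2$ and no other segment ends at a peak. The coefficient is then at most 4, with equality exactly when all four short segments have length one.

There are finitely many segmentations. For large $h$, every optimal one therefore has breakpoints
$$p-1,\ p,\ p+1,\ p'-1,\ p',\ p'+1$$
for some peaks $p<p'$.

*The exact scores.* If $p<0<p'$, then by (5) the score is
$$o_p+\gamma_p+1+\gamma_{p'}+o_{p'}=4h^2+1.$$
If $p<p'<0$, the score is
$$o_p+\gamma_p+\sigma(p+1,p'-1)+\gamma_{p'}+1=4h^2+1+\sigma(p+1,p'-1)-\sigma(-m,p'-1).$$
This is at most $4h^2+1$, because the second expression in (5) increases with $|s|$. The case $0<p<p'$ is symmetric.

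Hence all $N$ pairs $p<0<p'$ are optimal. The middle segment $(p+1,p'-1]$ has mean $v/\|v\|^2$, where $v=(-\sqrt{|p+1|},\sqrt{p'-1})$. These means are nonzero and distinct. ∎

**Lemma 11.** Let $T\subset\mathbb R^2$ be finite, with $0\in T$, and let $\mu^*\notin T$. There is a log-linear model with $\Theta=\mathbb R^2$ and finite scores such that:

- Norm and Fit agree with the standard Gaussian model at every point of $T$;
- $\varphi(\mu^*)$ is strictly larger than in the Gaussian model.

*Proof.* Write $z=(z_1,z_2)$. Let $W$ be the span, in $L^2$ of the unit disc, of the functions $e^{\theta\cdot z}$, $z_1e^{\theta\cdot z}$ and $z_2e^{\theta\cdot z}$ for $\theta\in T$. Exponentials with distinct exponents are linearly independent over the polynomials, so $e^{\mu^*\cdot z}\notin W$.

Let $\psi$ be the component of $e^{\mu^*\cdot z}$ orthogonal to $W$, extended by zero outside the disc. It is bounded, and $\int\psi(z)e^{\mu^*\cdot z}dz>0$.

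Let $q$ be the standard Gaussian density. For small $\varepsilon>0$, the function $\tilde q=q-\varepsilon\psi$ is positive everywhere. It integrates to 1 because $0\in T$. Put
$$\tilde A(\theta)=\log\int e^{\theta\cdot z}\tilde q(z)\,dz.$$
This is finite everywhere. Since $\tilde q$ has full support, every mean has a unique maximum-likelihood parameter and a finite score.

For $\theta\in T$, orthogonality gives $\tilde A(\theta)=\|\theta\|^2/2$ and $\nabla\tilde A(\theta)=\theta$. So for $\mu\in T$ the fitted parameter is still $\mu$, and both calls are unchanged on $T$.

Finally $\tilde A(\mu^*)<\|\mu^*\|^2/2$, so
$$\tilde\varphi(\mu^*)\ge\|\mu^*\|^2-\tilde A(\mu^*)>\|\mu^*\|^2/2.\qquad∎$$

*Proof of Theorem 3.* Run the algorithm, which we take to halt almost surely, on the sequence of Lemma 10 with the Gaussian model. Let $Q$ be its expected number of calls. Choose a finite set $\mathcal R$ of halting runs with total probability at least $5/6$.

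Say that a run *meets* a point if that point is the argument of a call, or is the mean of one of the seven output segments. By averaging, one of the $N$ means of Lemma 10, say $\mu^*$, is met with probability at most $(Q+7)/N$.

Let $T$ consist of $0$, all segment means of the input, and all arguments of calls in $\mathcal R$, with $\mu^*$ removed. Take the model of Lemma 11. In this model, segments with mean $\mu^*$ gain score and all other segments keep their scores. Some Gaussian optimum contains a segment with mean $\mu^*$, so every optimum of the new model contains one.

A run in $\mathcal R$ that does not meet $\mu^*$ proceeds identically in the new model, and its output is then wrong. Thus $5/6-(Q+7)/N\le1/3$, which gives $Q\ge N/2-7$. ∎

## 7. Proof of Theorem 4

Theorem 3 does not apply to an algorithm that knows the formula for $A$. For least squares we combine the sampling of Section 4.2 with a lifting to halfspaces. Such a lifting was used for approximation with $d=1$ in [13].

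We use the following theorem of Agarwal and Matoušek [1]. Fix a dimension $D\ge4$ and put $b=\lfloor D/2\rfloor$. For $m\le s\le m^b$, a set of $m$ points in $\mathbb R^D$ can be preprocessed in $O(s^{1+\varepsilon})$ time so that the $k$ points in a query halfspace can be reported in $O(ms^{-1/b}\log m+k)$ time.

For $j<i$, the conflict condition is
$$w_j+\frac{\|S_i-S_j\|^2}{2(i-j)}>u_i.$$
This is equivalent to
$$\bigl(\|S_j\|^2-2jw_j\bigr)-2S_i\cdot S_j+2u_i\,j+2i\,w_j>2iu_i-\|S_i\|^2 .$$
It says that the point $(S_j,\ j,\ w_j,\ \|S_j\|^2-2jw_j)\in\mathbb R^{d+3}$ lies in a halfspace determined by $i$.

Take $D=d+3$ and $s=m^{2b/(b+1)}=m^{e_d}$. Then preprocessing $m$ points and answering $O(m)$ queries takes $O(m^{e_d+\varepsilon})$ time, plus the size of the output.

Use a balanced binary tree on $\{0,\dots,n\}$. At each node, store the candidates of the left child and query with the endpoints of the right child. This reports every conflict exactly once. Since $e_d>1$, the total time is $O(n^{e_d+\varepsilon}+\sum_i\kappa_i)$. Comparing the reported candidates with $j_i$ solves the layer problem, so this procedure can replace Lemma 8.

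The bound (3) does not depend on the dimension. A layer therefore takes $O(n^{e_d+\varepsilon}\log n)$ expected time, and the logarithm is absorbed by adjusting $\varepsilon$. The recursion of Section 4.3 gives the same bound for the penalized problem, again because $e_d>1$. ∎
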